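\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sR}{\mathsf R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

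\title[High Landau levels outside an obstacle]{Eigenvalue distribution between high Landau levels for the exterior Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Landau Hamiltonian with field $b>0$ outside a smooth compact planar obstacle, with Dirichlet boundary condition. We find the leading term, as $q\to\infty$, of the eigenvalue counting function in the gap between the Landau levels $\Lambda_q=(2q+1)b$ and $\Lambda_{q+1}$. The formula holds under a non-periodicity condition which is generic, and which is Ivrii's condition when the obstacle is convex. The limiting distribution has two parts. One is uniform in the gap, with density proportional to the measure of the lines meeting the obstacle. The other is concentrated just below the upper level, and it is absent if and only if the obstacle is convex.
\end{abstract}

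\maketitle

\section{Introduction}

A local perturbation of the Landau Hamiltonian splits clusters of eigenvalues off the Landau levels. These clusters raise two asymptotic problems. The first is to fix a level and find how fast the eigenvalues approach it. This was solved in \cite{RW}, \cite{FP} for compactly supported potentials of one sign. For obstacles it was solved in \cite{PR} (Dirichlet condition), \cite{Pe} (Neumann condition) and \cite{GKP} (Robin condition).

The second problem is to describe the $q$-th cluster as $q\to\infty$. For short range potentials the clusters have width $O(q^{-1/2})$, and Pushnitski, Raikov and Villegas-Blas \cite{PRV} expressed their limiting density through the Radon transform of the potential (see also \cite{KP}, \cite{LR}). For obstacles, high Landau levels appear in the physics of magnetic billiards. Hornberger and Smilansky \cite{HS} studied them numerically and by periodic orbit theory, using a weighted count of edge states. The rigorous counts of edge states in \cite{Fr}, \cite{CFFH} concern strong fields and a bounded number of levels. As far as we know, the obstacle counterpart of \cite{PRV} has remained open.

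Fix $b>0$, and set $A=\frac b2(-x_2,x_1)$ and $\nabla_A=\nabla-iA$. The Landau Hamiltonian is $H_0=-\nabla_A^2$ in $L^2(\R^2)$. Its spectrum consists of the eigenvalues
\[
\Lambda_q=(2q+1)b,\qquad q\in\N=\{0,1,2,\dots\},
\]
whose eigenprojections $P_q$ have infinite rank.

By an \emph{obstacle} we mean the closure $K$ of a nonempty bounded open subset of $\R^2$ with $C^\infty$ boundary $\Sigma$, such that $\Omega=\R^2\setminus K$ is connected. The set $K$ itself may be disconnected. We write $|\Sigma|$ for the length of $\Sigma$ and $\nu$ for the unit normal pointing into $\Omega$. Let $H_\Omega$ and $H_K$ be the Dirichlet realizations of $-\nabla_A^2$ in $\Omega$ and in the interior of $K$.

By \cite[Proposition 1.1]{PR}, the essential spectrum of $H_\Omega$ is $\{\Lambda_q:q\in\N\}$, and its eigenvalues accumulate at the Landau levels only from above. Hence the numbers
\begin{equation}\label{defN}
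\cN_q(\theta):=\#\big\{\text{eigenvalues of $H_\Omega$ in }(\Lambda_q+2b\theta,\Lambda_{q+1})\big\},\qquad 0<\theta<1,
\end{equation}
are finite. Eigenvalues are always counted with multiplicity. Our aim is the asymptotics of $\cN_q(\theta)$ as $q\to\infty$.

The results are stated in Section \ref{s2}. Section \ref{s3} expresses $\cN_q(\theta)$ through the negative index of a single layer operator on $\Sigma$. In Section \ref{s4} we deduce the results from two propositions on this index. The first, proved in Section \ref{s5}, bounds the index just below a Landau level. The second, proved in Section \ref{s6}, computes it inside a gap. Section \ref{s7} contains the estimates of the Green kernel.

\section{Statement of the main results}\label{s2}

We begin with the classical dynamics. Let $d\ell$ be the usual measure on oriented lines, the product of the angular measure of the direction and the Lebesgue measure of the signed distance to the origin. Put
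\[
\cF=\cF(K):=\frac12\int_{\{\ell:\ \ell\cap K\neq\emptyset\}}d\ell .
\]
If $K$ is connected, $\cF$ is the perimeter of its convex hull. Let
\[
Z=Z_+\cup Z_-,\qquad Z_\pm=\{(x,\omega)\in\Sigma\times\mathbb S^1:\ \pm\,\omega\cdot\nu(x)>0\},\qquad dz=|\omega\cdot\nu|\,ds\,d\omega .
\]
A point $z=(x,\omega)$ determines the oriented line $x+\R\omega$, and this map locally sends $dz$ to $d\ell$. Almost every line is transversal to $\Sigma$ and meets it in a finite even number of points. We denote this number by $N(\ell)$ or $N(z)$. Thus
\begin{equation}\label{crofton}
\int N(\ell)\,d\ell=\int_Zdz=4|\Sigma|,\qquad \int_Z\frac{dz}{N(z)}=2\cF .
\end{equation}

Let $\cT(x,\omega)=(\tilde x,\omega)$, where $\tilde x$ is the next point of $\Sigma$ on the oriented line, with the convention that \emph{the last point is followed by the first one}. Let $\cR(x,\omega)=(x,\omega-2(\omega\cdot\nu)\nu)$. The map
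\[
\cB=\cR\circ\cT
\]
is defined almost everywhere, and it preserves $dz$, $Z_-$ and $Z_+$. On $Z_-$ it is the ordinary billiard map in $K$. On $Z_+$ it is the billiard map in $\Omega$, in which an escaping ray comes back from the opposite end of its line. This is how a very large cyclotron circle looks from the obstacle.

Let $\per(z)\in\{2,3,\dots,\infty\}$ be the least period of $z$ under $\cB$, and set
\[
\varpi=\varpi(K):=\int_Z\frac{dz}{\per(z)} .
\]
So $\varpi=0$ means that the periodic points have measure zero. We also use Ivrii's condition, which follows from $\varpi=0$:
\begin{equation}\label{I}\tag{I}
\text{the periodic points of $\cB$ in $Z_-$ have measure zero.}
\end{equation}
According to the recent preprint \cite{Iv26}, condition \eqref{I} holds for every smooth bounded planar domain. We keep it as a hypothesis, so that our proofs do not depend on that preprint.

\begin{theorem}\label{main}
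Let $K$ be an obstacle and let $0<\theta<1$.

\textup{\textbf{(i)}} If $\varpi=0$, then
\begin{equation}\label{asym}
\cN_q(\theta)=\frac{\sqrt{\Lambda_q}}{2\pi}\Big(|\Sigma|+(1-2\theta)\cF+o(1)\Big),\qquad q\to\infty .
\end{equation}

\textup{\textbf{(ii)}} More generally, if \eqref{I} holds, then
\[
\limsup_{q\to\infty}\Big|\frac{2\pi}{\sqrt{\Lambda_q}}\,\cN_q(\theta)-|\Sigma|-(1-2\theta)\cF\Big|\le\frac\varpi2\le\frac{|\Sigma|}2 .
\]
In particular, $\cN_q(1/2)$ is of exact order $\sqrt q$.
\end{theorem}

The condition $\varpi=0$ is generic. To state this, let $(e_n)_{n\ge1}$ enumerate the real trigonometric basis functions of the components of $\Sigma$, each extended by zero to the other components. For $t=(t_n)$ with $|t_n|<1$, put $V_t=\sum t_n\eps_ne_n$. Here the numbers $\eps_n>0$ are so small that the series converges in $C^\infty$ and $|V_t|$ stays below the width of a tubular neighbourhood of $\Sigma$. Let $K_t$ be the obstacle bounded by $\{x+V_t(x)\nu(x):x\in\Sigma\}$.

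\begin{proposition}\label{generic}
\textup{\textbf{(i)}} If $K$ is convex, then $\varpi=0$ is equivalent to \eqref{I}.

\textup{\textbf{(ii)}} For every obstacle $K$, we have $\varpi(K_t)=0$ for almost every $t$ with respect to the product of the uniform probability measures.
\end{proposition}

Thus \eqref{asym} holds for almost every small perturbation of any obstacle. With \cite{Iv26}, it holds for every convex obstacle. When $\varpi>0$ we obtain only the bounds in Theorem \ref{main}\,(ii), and we do not claim that a limit exists.

\begin{corollary}\label{cor}
Assume that $\varpi=0$.

\textup{\textbf{(i)}} For $0<\theta_1<\theta_2<1$, the number of eigenvalues of $H_\Omega$ in $(\Lambda_q+2b\theta_1,\Lambda_q+2b\theta_2]$ is
\[
\frac{\cF}{\pi}(\theta_2-\theta_1)\sqrt{\Lambda_q}\,\big(1+o(1)\big),\qquad q\to\infty .
\]

\textup{\textbf{(ii)}} We have
\[
\lim_{\theta\nearrow1}\ \lim_{q\to\infty}\frac{\cN_q(\theta)}{\sqrt{\Lambda_q}}=\frac{|\Sigma|-\cF}{2\pi},
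\]
and this number is zero if and only if $K$ is convex.

\textup{\textbf{(iii)}} The spectrum of $H_\Omega$, with multiplicities, determines $|\Sigma|$, $\cF$, and whether $K$ is convex.
\end{corollary}

Part (i) is the analogue of the theorem of \cite{PRV}. It is also a magnetic counterpart of the equidistribution of phase shifts, proved for strictly convex obstacles by Gell-Redman and Ingremeau \cite{GI}. Part (ii) is less expected. The Dirichlet condition raises eigenvalues, and only finitely many lie just below a given level. For a non-convex obstacle, their number nevertheless grows like $\sqrt q$.

There are two difficulties in comparison with \cite{PRV} and \cite{PR}. First, an obstacle does not become a small perturbation at high energy, so the problem does not reduce to a Toeplitz operator in one level. We work with the single layer operator of the full resolvent instead. Its kernel involves only straight chords, so trapped rays need no separate treatment. Second, the count has to be normalized at the upper end of the gap. For this we use a quantitative unique continuation argument. It succeeds because the angular momenta missing from the $q$-th level are of size at least $q$, whereas the wave number is of order $\sqrt q$.

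\section{The exterior problem and the single layer operator}\label{s3}

We compare $H_0$ with the decoupled operator $H_K\oplus H_\Omega$ through an operator on $\Sigma$. Such boundary reductions were used near a fixed Landau level in \cite{Pe}, \cite{GKP}, \cite{BS}.

\subsection{The single layer form}

Let $H^1_A$ be the form domain of $H_0$, with norm $\|\nabla_Au\|\ge\sqrt b\,\|u\|$, and let $H^{-1}_A$ be its dual. The trace map $\gamma:H^1_A\to H^{1/2}(\Sigma)$ is onto. Hence $\|f\|_X:=\|\gamma^*f\|_{H_A^{-1}}$ is an equivalent Hilbert norm on $X=H^{-1/2}(\Sigma)$. For real $E\notin\sigma(H_0)$, put
\[
S(E)=\gamma(H_0-E)^{-1}\gamma^*,\qquad s_E(f)=\langle S(E)f,f\rangle,\quad f\in X .
\]
For a Hermitian form or operator, $n_-$ denotes the maximal dimension of a subspace on which it is negative definite. We write $\ind(E)=n_-(s_E)$.

\begin{lemma}\label{count}
The function $\ind$ is finite and nonincreasing in each gap. Let $d_q=\lim_{E\nearrow\Lambda_q}\ind(E)$. Then, for $E=\Lambda_q+2b\theta$,
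\[
\cN_q(\theta)=\ind(E)-d_{q+1}-\#\{\text{eigenvalues of $H_K$ in }(E,\Lambda_{q+1})\}.
\]
\end{lemma}

\begin{proof}
We have $s_0(f)=\|f\|_X^2$. The operator $S(E)-S(0)=E\gamma H_0^{-1}(H_0-E)^{-1}\gamma^*$ maps $X$ into $H^{3/2}(\Sigma)$. So $s_E$ is represented in $X$ by $I+C(E)$, where $C(E)$ is compact and analytic in $E$. Moreover,
\[
\partial_Es_E(f)=\|(H_0-E)^{-1}\gamma^*f\|^2>0,\qquad f\ne0 .
\]
The eigenvalues of $I+C(E)$ below $1$ are therefore continuous and strictly increasing. For $E<E'$ in the same gap, it follows that
\[
\ind(E)-\ind(E')=\sum_{E<\lambda\le E'}\dim\ker S(\lambda).
\]

The form domain of $H_K\oplus H_\Omega$ is $\ker\gamma$. So $u\in\ker(H_K\oplus H_\Omega-\lambda)$ if and only if $\gamma u=0$ and $(H_0-\lambda)u$ annihilates $\ker\gamma$. The last condition means that $(H_0-\lambda)u=\gamma^*f$ for a unique $f\in X$. Thus $\dim\ker S(\lambda)=\dim\ker(H_K\oplus H_\Omega-\lambda)$. Now let $E'\nearrow\Lambda_{q+1}$.
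\end{proof}

\subsection{The Green kernel at high energy}

Set $\phi(x,y)=\frac b2(y_1x_2-y_2x_1)$, and let $J_0$, $Y_0$ be the Bessel functions. The next lemma is proved in the Appendix.

\begin{lemma}\label{green}
Fix $R>0$ and $\theta\in(0,1)$, and put $c=\cot\pi\theta$.

\textup{\textbf{(i)}} For $E=k^2=\Lambda_q+2b\theta$, $k>0$, the kernel of $(H_0-E)^{-1}$ is
\[
e^{i\phi(x,y)}\big(g_0(k|x-y|)+g_1(|x-y|)\big),\qquad g_0=-\tfrac14(Y_0+cJ_0),
\]
where $|g_1|+k^{-1}|g_1'|=O(k^{-3/2})$ uniformly on $(0,R]$ as $q\to\infty$.

\textup{\textbf{(ii)}} We have $\|\one_{\{|x|<R\}}P_q\|\to0$ as $q\to\infty$.
\end{lemma}

\section{Scheme of the proofs}\label{s4}

\subsection{Auxiliary results}

Define the sawtooth function on the unit circle by $\fs(e^{2\pi it})=1-2t$ for $0<t<1$, and $\fs(1)=0$. Direct summation gives
\begin{equation}\label{saw}
\sum_{j=0}^{p-1}\fs\big(e^{2\pi i(t+j)/p}\big)=1-2t,\qquad 0<t<1,\quad p\ge1 .
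\end{equation}
The following identity is of the kind used in the scattering approach to quantum graphs; see \cite{KS}.

\begin{lemma}\label{matrix}
Let $J:\cH\to\mathcal G$ be an isometric embedding of finite dimensional Hilbert spaces. Let $Y$ be Hermitian on $\mathcal G$, with $J^*YJ$ invertible. Put $\cU=(Y-i)(Y+i)^{-1}$ and $\sR=I-2JJ^*$. Then
\[
2\,n_-(J^*YJ)=\dim\cH+\tr\fs(\cU)-\tr\fs(\sR\,\cU).
\]
\end{lemma}

\begin{proof}
The operators $\cU$ and $\sR\,\cU$ are unitary, and $1\notin\sigma(\cU)$. For $0\le t\le1$ we have $I-t\sR\,\cU=I-t\,\cU+2tJJ^*\cU$. Hence
\[
\det(I-t\sR\,\cU)=\det(I-t\,\cU)\det Q(t),\qquad Q(t)=J^*(I+t\,\cU)(I-t\,\cU)^{-1}J .
\]
For $t<1$ the three matrices have positive definite real part. At $t=1$ they are invertible, since $Q(1)=-iJ^*YJ$. For each of them, the sum of the principal arguments of the eigenvalues is thus continuous on $[0,1]$ and vanishes at $t=0$. By the determinant identity, the first sum equals the sum of the other two.

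Now take $t=1$. We have $\arg(1-\zeta)=-\frac\pi2\fs(\zeta)$ for $|\zeta|=1$, $\zeta\ne1$, and $\arg(-i\lambda)=-\frac\pi2\sgn\lambda$ for real $\lambda\neq0$. Therefore $\tr\fs(\sR\,\cU)=\tr\fs(\cU)+\tr\sgn(J^*YJ)$, which is the claim.
\end{proof}

Let $\cN_K(E)$ be the number of eigenvalues of $H_K$ not exceeding $E$. We need Ivrii's two-term Weyl law \cite{Iv} in the form of \cite[Theorem 1.6.1]{SV}, which allows lower order terms. The non-blocking condition required there is automatic for second order scalar operators.

\begin{proposition}[\cite{Iv}, \cite{SV}]\label{weyl}
Under \eqref{I}, there are constants $a_0$, $a_1$ such that $\cN_K(E)=a_0E+a_1\sqrt E+o(\sqrt E)$. In particular, for every $C>0$,
\[
\cN_K(E+CE^{1/4})-\cN_K(E-CE^{1/4})=o(\sqrt E),\qquad E\to\infty .
\]
\end{proposition}

\subsection{Preliminary results}

The next two propositions hold for every obstacle. They are proved in Sections \ref{s5} and \ref{s6}.

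\begin{proposition}\label{top}
There is $C>0$ such that, for all large $q$,
\[
d_q\le\cN_K(\Lambda_q+C\Lambda_q^{1/4})-\cN_K(\Lambda_q-1).
\]
\end{proposition}

\begin{proposition}\label{inside}
For $0<\theta<1$,
\[
\limsup_{q\to\infty}\Big|\frac{2\pi}{\sqrt{\Lambda_q}}\ind(\Lambda_q+2b\theta)-|\Sigma|-(1-2\theta)\cF\Big|\le\frac\varpi2 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Assume \eqref{I}. Lemma \ref{count} and Propositions \ref{weyl} and \ref{top} give
\[
\cN_q(\theta)=\ind(\Lambda_q+2b\theta)+o\big(\sqrt{\Lambda_q}\big).
\]
Also $\varpi\le\frac12\int_{Z_+}dz=|\Sigma|$. Proposition \ref{inside} now yields part (ii) of the theorem, and part (i) is a special case.

The corollary follows from \eqref{asym} once we know when $|\Sigma|=\cF$. By \eqref{crofton},
\[
|\Sigma|-\cF=\frac14\int_{\{\ell:\ \ell\cap K\ne\emptyset\}}\big(N(\ell)-2\big)\,d\ell ,
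\]
and the integrand is nonnegative almost everywhere. If $K$ is convex, it vanishes almost everywhere. Otherwise some segment joining two interior points of $K$ meets $\Omega$. Then $N\ge4$ on a nonempty open set of lines. \qed

\subsection{The non-periodicity assumption}

\begin{proof}[Proof of Proposition \ref{generic}]
\textbf{(i)} If $K$ is convex, then $\cT^2$ is the identity, so $\cR\cB\cR=\cB^{-1}$. Since $\cR$ exchanges $Z_+$ and $Z_-$, their sets of periodic points have equal measure.

\textbf{(ii)} We perturb the curvature at the reflection points, a standard device for ordinary billiards (compare \cite{PS}). Fix $p$. Choose $n_0$ so that the span of $e_1,\dots,e_{n_0}$ realizes arbitrary $2$-jets at any $p$ distinct points. Freeze $t_n$ for $n>n_0$, and regard $t$ as a point of $(-1,1)^{n_0}$. Identify $\partial K_t$ with $\Sigma$ by normal projection.

The map $(t,z)\mapsto\cB_t^pz$ is smooth on the open set, of full measure, where the first $p$ lines of the orbit are transversal to $\partial K_t$. By Fubini's theorem, it suffices to show that $\{(t,z):\cB_t^pz=z\}$ is a null subset of this open set. Suppose that it has a density point $(t^0,z^0)$. In local coordinates, $\cB^p_tz-z$ then vanishes to infinite order at this point. In particular, $\partial_t\,d_z\cB_t^p=0$ there.

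Choose $V$ in the span of $e_1,\dots,e_{n_0}$ with $V=V'=0$ and $V''=1$ at all reflection points of this periodic orbit. Replace $V_{t^0}$ by $V_{t^0}+\eps V$. The orbit does not change, while the curvatures $\kappa_j$ at its reflection points change at nonzero rates of one sign. In the Jacobi coordinates (transversal displacement, angle), $d_z\cB^p$ is the ordered product
\[
M(\eps)=(-1)^p\prod_{j=1}^p\begin{pmatrix}1&0\\ \beta_j(\eps)&1\end{pmatrix}\begin{pmatrix}1&l_j\\0&1\end{pmatrix},
\qquad \beta_j=\pm\frac{2\kappa_j}{|\omega_j\cdot\nu_j|}.
\]
Here $l_j$ is the signed distance between consecutive reflection points along the oriented line. The sign $\pm$ is the same for all $j$, because the orbit stays on one side of the boundary.

Differentiation at $\eps=0$ gives $M^{-1}M'=\sum_j\beta_j'\,C_j^{-1}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)C_j$ with $C_j\in SL_2(\R)$. Hence
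\[
\det\big(v,M^{-1}M'v\big)=\sum_j\beta_j'\,(C_jv)_1^2,\qquad v\in\R^2 .
\]
The numbers $\beta_j'$ are nonzero and have one sign, so $M'\neq0$. This is a contradiction.
\end{proof}

\section{The index just below a Landau level}\label{s5}

In this section we prove Proposition \ref{top}. We turn negative directions of the single layer form into Dirichlet trial functions on a slightly larger obstacle. We then add them to interior eigenfunctions, in the manner of Filonov \cite{Fi}.

Write $\Lambda=\Lambda_q=k^2$ and $\fq(u,v)=\langle\nabla_Au,\nabla_Av\rangle-\Lambda\langle u,v\rangle$, with $\fq(u)=\fq(u,u)$. Fix $R$ such that $K\subset\{|x|<R\}$. Throughout, $q$ is large, and constants do not depend on $q$ or on the density $f$ below.

\smallskip
\emph{Step 1: a limiting subspace.} Write
\[
s_E(f)=\|f\|_X^2+\langle\tilde C(E)f,f\rangle_X+\frac{\|P_q\gamma^*f\|^2}{\Lambda-E},
\]
where $\tilde C(E)$ is compact and norm continuous near $\Lambda$. For $E<\Lambda$ close to $\Lambda$, take an isometric embedding $F_E:\C^{d_q}\to X$ on whose range $s_E$ is negative. Along a sequence $E\nearrow\Lambda$, the maps $F_E$ converge weakly to a contraction $F$. For $f=Fa$, the inequality $s_E(F_Ea)\le0$ gives in the limit
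\[
P_q\gamma^*f=0,\qquad \langle\tilde C(\Lambda)f,f\rangle_X\le-|a|^2 .
\]
So $F$ is injective, and its range $X_0$ has dimension $d_q$. For $f\in X_0$, the function $u_0=(H_0-\Lambda)^{-1}(I-P_q)\gamma^*f$ satisfies
\begin{equation}\label{u0}
(H_0-\Lambda)u_0=\gamma^*f,\qquad\langle\gamma u_0,f\rangle\le0 .
\end{equation}
In the estimates below we take $\|f\|_X=1$. Then $\|u_0\|_{H^1_A}\le Ck^2$.

\smallskip
\emph{Step 2: smallness on an annulus.} On functions of angular momentum $m\in\Z$, the operator $H_0$ acts as $-\partial_r^2-r^{-1}\partial_r+(m/r-br/2)^2$. The range of $P_q$ has an orthonormal basis $(\varphi_m)_{m\ge-q}$, where $\varphi_m$ has angular momentum $m$.

The radial equation is in the limit point case at infinity. So for $m\ge-q$, the $m$-th component of $u_0$ equals $c_m\varphi_m$ on $\{r>R\}$ for some $c_m\in\C$. By Lemma \ref{green}\,(ii), $\sum|c_m|^2\le2\|u_0\|^2$. Put $u=u_0-\sum c_m\varphi_m$. This function depends linearly on $f$, and $\|u\|_{H^1_A}\le Ck^3$. It still satisfies \eqref{u0}, since $P_q\gamma^*f=0$. On $\{r>R\}$ it contains only angular momenta $m<-q$.

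Let $\rho(x)$ be the distance from $x$ to the complement of $\{R<r<R+3\}$. Put $\mu=q/(3R+9)$ and $\zeta=e^{\mu\rho}-1$. Since $(H_0-\Lambda)u=0$ near the support of $\zeta$,
\[
(9\mu^2-\Lambda)\|\zeta u\|^2\le\fq(\zeta u)=\|u\nabla\zeta\|^2\le2\mu^2\big(\|\zeta u\|^2+\|u\|^2\big).
\]
Hence $\|\zeta u\|\le C\|u\|$. On $\cA=\{R+1<r<R+2\}$ we obtain, for some $c_1>0$,
\begin{equation}\label{agmon}
\|u\|_{L^2(\cA)}\le e^{-c_1k^2}.
\end{equation}

\smallskip
\emph{Step 3: smallness close to the obstacle.} The domain $\Omega'=\Omega\cap\{r<R+3\}$ is smooth and connected. Fix an open disc $B$ with $\overline B\subset\cA$. By \cite[Lemma 1.1]{FI}, there is a smooth function $w_0$ on $\overline{\Omega'}$ which is positive in $\Omega'$, vanishes on $\partial\Omega'$, and has no critical point outside $B$. Put $w=e^{\lambda w_0}-1$ with $\lambda$ large and fixed. H\"ormander's Carleman estimate (see \cite[Section 3]{LL}) states that
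\begin{equation}\label{carleman}
\tau^3\|e^{\tau w}v\|^2+\tau\|e^{\tau w}\nabla v\|^2\le C\|e^{\tau w}\Delta v\|^2,\qquad v\in C_c^\infty(\Omega'\setminus\overline B),\quad\tau\ge\tau_0 .
\end{equation}

Take $\tau=k^{7/4}$ and $\eps=k^{-3/2}$. Since $\Lambda^2=o(\tau^3)$, we may replace $\Delta$ by $H_0-\Lambda$ in \eqref{carleman}. Apply the estimate to $v=\zeta_1(w/\eps)\zeta_2u$, with smooth cutoffs chosen as follows. The function $\zeta_1$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The function $\zeta_2$ vanishes near $\overline B$ and equals $1$ outside a compact subset of $\cA$.

The commutator with the first cutoff is supported in $\{w\le2\eps\}$. The commutator with the second is bounded by \eqref{agmon} and the interior gradient estimate. Therefore
\[
\|u\|_{H^1(\{w>3\eps\}\setminus\overline\cA)}\le k^C\big(e^{-\tau\eps}+e^{C\tau-c_1k^2}\big)=O(k^{-\infty}),
\]
because $\tau\eps=k^{1/4}$. Near $\Sigma$, the function $w$ is comparable to $\dist(x,K)$. So for a large constant $C_1$, the $H^1$ norm of $u$ on the layer $\{C_1\eps<\dist(x,K)<2C_1\eps\}$ is $O(k^{-\infty})$.

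\smallskip
\emph{Step 4: trial functions.} Let $K'=\{\dist(x,K)\le2C_1\eps\}$. Take a real cutoff $\zeta_3$, supported in the interior of $K'$ and equal to $1$ on $\{\dist(x,K)\le C_1\eps\}$, with $\partial^\alpha\zeta_3=O(\eps^{-|\alpha|})$. Put $\tilde u=\zeta_3u$. By \eqref{u0} and Step 3,
\[
(H_0-\Lambda)\tilde u=\gamma^*f+O_{L^2}(k^{-\infty}),\qquad
\fq(\tilde u)=\langle\gamma u,f\rangle+\|u\nabla\zeta_3\|^2\le O(k^{-\infty}).
\]
The first relation gives $\|\nabla_A\tilde u\|\ge k^{-2}/C$. The second then gives $\|\tilde u\|\ge k^{-3}/C$. Thus the linear map $f\mapsto\tilde u$ is injective on $X_0$, and $\fq(\tilde u)\le\frac12\|\tilde u\|^2$ on its range.

Let $v$ be a linear combination of eigenfunctions of $H_K$ with eigenvalues at most $\Lambda-1$, extended by zero. Then $\fq(v)\le-\|v\|^2$ and $\fq(\tilde u,v)=\langle f,\gamma v\rangle=0$. In particular, $\tilde u+v=0$ forces $v=0$. Moreover,
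\[
\fq(\tilde u+v)\le\tfrac12\|\tilde u\|^2-\|v\|^2\le\|\tilde u+v\|^2 .
\]
By the min-max principle, $d_q+\cN_K(\Lambda-1)\le\cN_{K'}(\Lambda+1)$.

Finally, extend $\nu$ to a smooth compactly supported vector field. The map $x\mapsto x+2C_1\eps\,\nu(x)$ is a diffeomorphism of $K$ onto $K'$, and it changes the quotient $\|\nabla_Av\|^2/\|v\|^2$ by a factor $1+O(\eps)$. Hence $\cN_{K'}(\Lambda+1)\le\cN_K(\Lambda+Ck^{1/2})$. This proves Proposition \ref{top}. \qed

\section{Boundary operators at high energy}\label{s6}

In this section we prove Proposition \ref{inside}. We fix $\theta$, and write $E=k^2=\Lambda_q+2b\theta$ and $c=\cot\pi\theta$. Until Subsection \ref{s63} we also fix $\delta\in(0,\frac12)$, and constants may depend on it. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

\subsection{Reduction to a matrix}

Parametrize each component of $\Sigma$ by arc length, $s\mapsto x(s)$, and let $D=-ik^{-1}\partial_s$ in $L^2(\Sigma)$. Put
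\[
\Pi_h=\one_{[0,1-\delta]}(|D|),\qquad\Pi_e=\one_{[1+\delta,\infty)}(|D|),\qquad\Pi=\Pi_h+\Pi_e,\qquad W=\sqrt2\,|1-D^2|^{1/4}\,\Pi .
\]
The operator $W$ maps $\Pi L^2(\Sigma)$ isomorphically onto $\Pi X$. So the bounded operator $T=kWS(E)W$ on $\Pi L^2(\Sigma)$ satisfies
\begin{equation}\label{glancing}
0\le\ind(E)-n_-(T)\le\operatorname{rank}(I-\Pi)=\tfrac2\pi\,\delta|\Sigma|k+O(1).
\end{equation}

For distinct points $x=x(s)$, $y=x(s')$ and for $\sigma=\pm1$, write $r=|x-y|$ and $\omega_\sigma=\sigma(x-y)/r$. Then
\begin{equation}\label{chord}
\sigma\partial_sr=\omega_\sigma\cdot\dot x(s),\qquad
\sigma\partial_{s'}r=-\omega_\sigma\cdot\dot x(s'),\qquad
|\partial_s\partial_{s'}r|=\frac{|\omega_\sigma\cdot\nu(x)|\,|\omega_\sigma\cdot\nu(y)|}r .
\end{equation}
For a smooth amplitude $a(s,s')$ vanishing near the diagonal, let $I_\sigma[a]$ be the operator with kernel
\[
\Big(\frac k{2\pi r}\Big)^{1/2}e^{i\sigma(kr-\pi/4)+i\phi(x,y)}\,a(s,s').
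\]

Choose a real $\varrho\in C^\infty(\R)$ with $\varrho(t)=0$ for $t\le\sqrt\delta/2$ and $\varrho(t)=\sqrt t$ for $t\ge\sqrt\delta$. Define $2\times2$ matrix amplitudes $a_\sigma$ by
\[
a_\sigma^{\alpha\alpha'}(s,s')=\varrho\big(\alpha\,\omega_\sigma\cdot\nu(x)\big)\,\varrho\big(\alpha'\omega_\sigma\cdot\nu(y)\big),\qquad\alpha,\alpha'=\pm1 .
\]
They vanish near the diagonal, where $\omega_\sigma\cdot\nu=O(r)$. On their support $\partial_s\partial_{s'}r\ne0$. By H\"ormander's estimate for nondegenerate oscillatory integral operators \cite[Chapter IX, \S1]{St}, the operators $I_\sigma[a_\sigma]$ are bounded on $L^2(\Sigma;\C^2)$ uniformly in $k$.

Let $\cH=\Pi_hL^2(\Sigma)$, and define $J:\cH\to\cH\oplus\cH$ by $Jf=(f,f)/\sqrt2$. On $\cH\oplus\cH$ put
\[
Y=-c+\sum_{\sigma=\pm1}(i\sigma-c)\,\Pi_hI_\sigma[a_\sigma]\Pi_h .
\]
This operator is Hermitian, because $I_\sigma[a_\sigma]^*=I_{-\sigma}[a_{-\sigma}]$.

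\begin{lemma}\label{reduction}
In the decomposition $\Pi L^2(\Sigma)=\cH\oplus\Pi_eL^2(\Sigma)$, we have
\[
\|T-(J^*YJ\oplus I)\|_2^2=o(k).
\]
\end{lemma}

\begin{proof}
Call a Hermitian operator $M$ \emph{negligible} if $\|\langle D\rangle\Pi M\|_2^2=o(k)$, where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The symbol of $W$ satisfies $W(\xi)W(\xi')\le\langle\xi\rangle+\langle\xi'\rangle$. Looking at matrix elements in the Fourier basis, we see that $\|WMW\|_2^2=o(k)$ for negligible $M$.

Take an even real $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and fix $\eps>0$ small in terms of $\delta$. Let $\chi_\eps(s,s')=\chi((s-s')/\eps)$ for nearby points of one component, and $\chi_\eps=0$ elsewhere. Let $M_0$ have kernel $ke^{i\phi}g_0(kr)\chi_\eps$, and put
\[
M_1=\frac14\sum_\sigma(i\sigma-c)\,I_\sigma[1-\chi_\eps].
\]
The Hankel asymptotics give
\begin{equation}\label{hankel}
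g_0(t)=\sum_\sigma e^{i\sigma(t-\pi/4)}\Big(\frac{i\sigma-c}{4\sqrt{2\pi t}}+\rho_\sigma(t)\Big),\qquad \rho_\sigma^{(j)}(t)=O(t^{-3/2-j}),\quad t\ge1 .
\end{equation}
By \eqref{hankel} and Lemma \ref{green}, the kernel of $kS(E)-M_0-M_1$ and its image under $D$ are $O(k^{-1/2})$. So this operator is negligible.

\smallskip
\emph{The part near the diagonal.} For $|\xi|\ne1$, the classical cosine transforms of $J_0$ and $Y_0$ give
\[
m_0(\xi):=\int_\R e^{-i\xi v}g_0(|v|)\,dv=
\begin{cases}-\frac c2(1-\xi^2)^{-1/2},&|\xi|<1,\\[2pt] \frac12(\xi^2-1)^{-1/2},&|\xi|>1.\end{cases}
\]
Thus $Wm_0(D)W=-c\,\Pi_h+\Pi_e$. We show that $M_0-m_0(D)\Pi$ is negligible. On a component of length $L$, substitute $v=k(s-s')$. Then
\begin{equation}\label{hs}
\|\langle D\rangle\Pi(M_0-m_0(D)\Pi)\|_2^2=\frac1L\int_0^L\sum_\xi\langle\xi\rangle^2|m(\xi,s')-m_0(\xi)|^2\,ds',
\end{equation}
where the sum runs over $\xi\in\frac{2\pi}{kL}\Z$ with $\big||\xi|-1\big|\ge\delta$, and
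\[
m(\xi,s')=\int e^{-i\xi v}e^{i\phi}g_0(kr)\,\chi\Big(\frac v{k\eps}\Big)\,dv .
\]
Split the integrals defining $m$ and $m_0$ by the cutoff $\chi(v/\lambda)$, where $\lambda$ is large and fixed.

For $|v|\ge\lambda/2$, use \eqref{hankel}. The phases $\Phi=\sigma kr-\xi v$ satisfy $|\Phi'|\ge\langle\xi\rangle/C$, because $|\partial_sr|=1+O(\eps^2)$. Also $\Phi^{(j)}=O(|v|^{1-j})$ for $j\ge2$, and the $j$-th derivatives of the amplitudes are $O(|v|^{-1/2-j})$. Two integrations by parts bound this part of $m$ by $C\lambda^{-3/2}\langle\xi\rangle^{-2}$. The same holds for $m_0$. These parts contribute $O(k\lambda^{-3})$ to \eqref{hs}.

For $|v|\le\lambda$, we have $\phi=O(|v|/k)$ and $kr=|v|+O(|v|^3/k^2)$, and these estimates can be differentiated. Near zero, $g_0(t)=O(|\ln t|)$ and $g_0^{(j)}(t)=O(t^{-j})$ for $j=1,2$. Hence
\[
\big\|\chi(v/\lambda)\big(e^{i\phi}g_0(kr)-g_0(|v|)\big)\big\|_{H^1(\R_v)}\le C_\lambda k^{-1}.
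\]
By Parseval's identity, this part contributes at most $C_\lambda k^{-1}$ to \eqref{hs}. As $\lambda$ is arbitrary, \eqref{hs} is $o(k)$.

\smallskip
\emph{The part away from the diagonal.} Since $|\partial_sr|\le1$, integration by parts gives $\|\langle D\rangle\Pi_eM_1\|_2=O(1)$. So the three blocks of $WM_1W$ that involve $\Pi_e$ have bounded Hilbert--Schmidt norm.

Put $\beta(\xi)=\varrho\big(\sqrt{(1-\xi^2)_+}\big)$. Then $\beta\in C_c^\infty(\R)$ and $W\Pi_h=\sqrt2\,\beta(D)\Pi_h$. Apply the standard expansion $\beta(D)(e^{ik\Phi}a)=e^{ik\Phi}\beta(\Phi')a+O(k^{-1})$ in each variable. By \eqref{chord},
\[
\Big\|\beta(D)I_\sigma[1-\chi_\eps]\beta(D)-\sum_{\alpha,\alpha'}I_\sigma[a_\sigma^{\alpha\alpha'}]\Big\|_2=O(k^{-1/2}).
\]
Here we used that $\chi_\eps a_\sigma=0$ for small $\eps$. Therefore $\|\Pi_hWM_1W\Pi_h-J^*(Y+c)J\|_2=O(k^{-1/2})$, and the lemma follows.
\end{proof}

\subsection{Propagation of wave packets}

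Let $\mathbf e_{\pm1}$ be the standard basis of $\C^2$. For $z=(x(s_0),\omega)\in Z$, put $\xi=\omega\cdot\dot x(s_0)$ and $\alpha=\sgn(\omega\cdot\nu)$. This identifies $Z$ with $\Sigma\times(-1,1)\times\{\pm1\}$, and $dz=ds_0\,d\xi$. For a Schwartz function $f$ with $\|f\|_{L^2(\R)}=1$, let
\[
\psi_{z,f}(s)=k^{1/4}\chi_0(s-s_0)\,e^{ik\xi(s-s_0)}f\big(\sqrt k(s-s_0)\big)\,\mathbf e_\alpha .
\]
Here $\chi_0$ is a cutoff with small support, equal to $1$ near $0$.

A \emph{packet at $z$} is a family of the form $\varsigma_k\psi_{z,f}+o_{L^2}(1)$, with $|\varsigma_k|=1$ and $f$ independent of $k$. This notion does not depend on $\chi_0$. Packets at distinct points are asymptotically orthogonal. If $|\xi|<1-\delta$, then $\Pi_h$ changes a packet by $o(1)$, and we regard it as an element of $\cH\oplus\cH$.

The operator $\sR=I-2JJ^*$ sends $(f_+,f_-)$ to $-(f_-,f_+)$. So it maps packets at $z$ to packets at $\cR z$. We now show that $\cU_0=(Y-i)(Y+i)^{-1}$ corresponds in the same way to $\cT$. Call an oriented line with direction $\omega$ \emph{$\delta$-good} if $|\omega\cdot\dot x(s)|<1-\delta$ at each of its intersections with $\Sigma$.

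\begin{lemma}\label{packets}
Suppose that the line of $z$ is $\delta$-good, and let $\psi$ be a packet at $z$. Then $\cU_0\psi$ is a packet at $\cT z$, and
\[
\cU_0^{N(z)}\psi=e^{2\pi i\theta}\psi+o(1).
\]
\end{lemma}

\begin{proof}
Let $(t,n)$ be Cartesian coordinates in which the line is $\{n=0\}$, oriented by $t$. Write $t(s)$, $n(s)$ for the coordinates of $x(s)$. Let $z_j=(x(s_j),\omega)$, $1\le j\le N=N(z)$, be the intersections, ordered so that $t_j=t(s_j)$ increases. Put $n_j=\dot n(s_j)$ and $\alpha_j=\sgn(\omega\cdot\nu(x(s_j)))$. Then $|n_j|=|\omega\cdot\nu(x(s_j))|>\sqrt\delta$. There is also a real constant $b'$ such that $\phi(x(s_l),x(s_j))=b'(t_l-t_j)$ for all $l,j$.

For a normalized Schwartz function $h$, let $h_t=e^{it\partial^2/2}h$ be its free Schr\"odinger evolution. Set
\[
\Psi_j(s)=k^{1/4}\chi_0(s-s_j)\,|n_j|^{1/2}\,e^{ikt(s)+ib't_j}\,h_{t_j}\big(n_j\sqrt k(s-s_j)\big)\,\mathbf e_{\alpha_j}.
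\]
By Taylor's formula, $\Psi_j$ is a packet at $z_j$ with profile $f(u)=|n_j|^{1/2}e^{i\ddot t(s_j)u^2/2}h_{t_j}(n_ju)$. For each $j$, every profile arises from some $h$. So it is enough to prove that
\begin{equation}\label{shift}
\cU_0\Psi_j=\Psi_{j+1}+o(1),\quad1\le j\le N,\qquad\text{where }\Psi_{N+1}:=e^{2\pi i\theta}\Psi_1 .
\end{equation}

We first claim that
\begin{equation}\label{fresnel}
I_\sigma[a_\sigma]\Psi_j=\sum_{l:\ \sgn(l-j)=\sigma}\Psi_l+o(1).
\end{equation}
If the support of $\chi_0$ is small, the left side is supported in a compact set of points $s\neq s_j$ at which $\alpha_j\,\omega_\sigma(s,s_j)\cdot\nu(x(s_j))>0$. On this set, consider
\[
p(s)=\big(\omega-\omega_\sigma(s,s_j)\big)\cdot\dot x(s_j).
\]
It vanishes exactly when $\omega_\sigma(s,s_j)=\omega$, that is, at the points $s_l$ with $\sgn(l-j)=\sigma$. These zeros are simple by \eqref{chord}.

Substitute $s'=s_j+v/\sqrt k$ in the integral. Up to a unimodular factor, it becomes $k^{1/4}\int e^{i\sqrt k\,p(s)v}G_{k,s}(v)\,dv$, where the functions $G_{k,s}$ form a bounded set in the Schwartz space. Thus
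\begin{equation}\label{major}
|I_\sigma[a_\sigma]\Psi_j(s)|\le Ck^{1/4}\big(1+\sqrt k\,|p(s)|\big)^{-2}.
\end{equation}

Now let $s=s_l+u/\sqrt k$, where $\sgn(l-j)=\sigma$. For fixed $u$ and $v$,
\[
\sigma kr=k\big(t(s)-t(s')\big)+\frac{(n_lu-n_jv)^2}{2(t_l-t_j)}+o(1),\qquad
a_\sigma(s,s')\,\mathbf e_{\alpha_j}\to|n_ln_j|^{1/2}\mathbf e_{\alpha_l}.
\]
By dominated convergence, $k^{-1/4}e^{-ikt(s)-ib't_l}I_\sigma[a_\sigma]\Psi_j(s)$ tends to
\[
|n_l|^{1/2}\,\mathbf e_{\alpha_l}\int_\R\frac{e^{-i\sigma\pi/4}}{\sqrt{2\pi|t_l-t_j|}}\exp\Big(\frac{i(n_lu-w)^2}{2(t_l-t_j)}\Big)h_{t_j}(w)\,dw
=|n_l|^{1/2}h_{t_l}(n_lu)\,\mathbf e_{\alpha_l}.
\]
Together with the majorant \eqref{major}, this proves \eqref{fresnel} in $L^2$.

It follows that $Y\Psi_j=\sum_l\big(i\sgn(l-j)-c\big)\Psi_l+o(1)$, with $\sgn0=0$. Hence
\[
Y(\Psi_j-\Psi_{j+1})=i(\Psi_j+\Psi_{j+1})+o(1),\qquad1\le j\le N .
\]
For $j=N$ this uses the identity $e^{2\pi i\theta}(c-i)=c+i$. So $(Y+i)(\Psi_j-\Psi_{j+1})=2i\Psi_j+o(1)$. Since $\cU_0=I-2i(Y+i)^{-1}$ and $\|(Y+i)^{-1}\|\le1$, we obtain \eqref{shift}.
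\end{proof}

\subsection{Proof of Proposition \ref{inside}}\label{s63}

We compute traces by wave packets, as is done for powers of the scattering matrix in \cite{GI}. Let $\delta\to0$ along a sequence. For each $\delta$, choose $\eta\in(0,\delta)$ such that $J^*YJ\pm\eta$ are invertible for all $q$. This excludes only countably many values of $\eta$.

By Lemma \ref{reduction}, $T-(J^*YJ\oplus I)$ is the sum of a Hermitian operator of norm at most $\eta$ and one of rank $o(k)$. With \eqref{glancing}, this gives
\begin{equation}\label{sandwich}
n_-(J^*YJ+\eta)-o(k)\le\ind(E)\le n_-(J^*YJ-\eta)+\tfrac2\pi\,\delta|\Sigma|k+o(k).
\end{equation}
Fix one of the two signs, and let $\cU=(Y\pm\eta-i)(Y\pm\eta+i)^{-1}$. Then $\|\cU-\cU_0\|\le2\delta$. By Lemma \ref{matrix},
\begin{equation}\label{index}
\frac{2\pi}k\,n_-(J^*YJ\pm\eta)=(1-\delta)|\Sigma|+\frac\pi k\tr\fs(\cU)-\frac\pi k\tr\fs(\sR\,\cU)+o(1).
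\end{equation}

Fix a normalized $f\in C_c^\infty(\R)$, and put $\psi_z=\Pi_h\psi_{z,f}$. If $\xi$ is allowed to run over $\R$, then for large $k$ the operators $\frac k{2\pi}\langle\cdot,\psi_{z,f}\rangle\psi_{z,f}$ integrate to the identity. The integral of $\|\psi_z\|^2$ over $|\xi|\ge1$ tends to zero, by the rapid decay of $\hat f$. So for operators $M$ on $\cH\oplus\cH$ with $\|M\|\le1$,
\begin{equation}\label{trace}
\frac{2\pi}k\tr M=\int_Z\langle M\psi_z,\psi_z\rangle\,dz+o(1).
\end{equation}

We claim that, for almost every $z\in Z$,
\begin{gather}
\lim_{\delta\to0}\ \limsup_{q\to\infty}\Big|\langle\fs(\cU)\psi_z,\psi_z\rangle-\frac{1-2\theta}{N(z)}\Big|=0,\label{loc1}\\
\limsup_{\delta\to0}\ \limsup_{q\to\infty}\big|\langle\fs(\sR\,\cU)\psi_z,\psi_z\rangle\big|\le\frac1{\per(z)}.\label{loc2}
\end{gather}
Take $z$ such that the lines of all the points $\cB^jz$, $j\ge0$, are transversal to $\Sigma$. For each $j\geq1$, the lines of $z,\dots,\cB^jz$ are $\delta$-good once $\delta$ is small. By Lemma \ref{packets}, $\cU_0^j\psi_z$ and $(\sR\,\cU_0)^j\psi_z$ are then packets at $\cT^jz$ and $\cB^jz$. So, as $q\to\infty$,
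\[
\langle\cU_0^j\psi_z,\psi_z\rangle\to\begin{cases}e^{2\pi i\theta j/N(z)}&\text{if }N(z)\mid j,\\0&\text{otherwise,}\end{cases}
\qquad
\langle(\sR\,\cU_0)^j\psi_z,\psi_z\rangle\to0\quad\text{if }\cB^jz\ne z .
\]
Replacing $\cU_0$ by $\cU$ changes these moments by at most $2j\delta$.

To prove \eqref{loc1} and \eqref{loc2}, it suffices to consider sequences along which $\delta\to0$ and $q\to\infty$ sufficiently fast. Passing to a subsequence, we may assume that the spectral measures of $\cU$ and $\sR\,\cU$ in the state $\psi_z$ converge weakly. Call the limits $\mu_1$ and $\mu_2$. They are probability measures with the limiting moments just found.

The measure $\mu_1$ is uniform on the $N(z)$-th roots of $e^{2\pi i\theta}$. It does not charge the discontinuity of $\fs$, so \eqref{saw} gives \eqref{loc1}.

If $\per(z)=\infty$, then $\mu_2$ is the Haar measure, and \eqref{loc2} follows. If $\per(z)=p<\infty$, then $\mu_2$ is invariant under the rotation by $2\pi/p$. Let $\fs^\pm$ be the upper and lower semicontinuous versions of $\fs$, with $\fs^\pm(1)=\pm1$. By \eqref{saw} and its limits at $t=0$ and $t=1$, the mean of $\fs^\pm$ over any orbit of this rotation lies in $[-1/p,1/p]$. Hence $|\int\fs^\pm d\mu_2|\le1/p$, and \eqref{loc2} follows by semicontinuity.

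Insert \eqref{trace} into \eqref{index}. The integrands are bounded by $1$ and $Z$ has finite measure. So Fatou's lemma applies, first as $q\to\infty$ and then as $\delta\to0$. By \eqref{loc1}, \eqref{loc2} and \eqref{crofton},
\[
\limsup_{\delta\to0}\ \limsup_{q\to\infty}\Big|\frac{2\pi}k\,n_-(J^*YJ\pm\eta)-|\Sigma|-(1-2\theta)\cF\Big|\le\frac\varpi2 .
\]
Since $k\sim\sqrt{\Lambda_q}$, Proposition \ref{inside} follows from \eqref{sandwich}. \qed

\section{Appendix}\label{s7}

Here we prove Lemma \ref{green}.

\textbf{(i)} The Green kernel of $H_0$ is $e^{i\phi(x,y)}g(|x-y|)$, where
\[
g(r)=\frac{\Gamma(a)}{4\pi}\,e^{-br^2/4}\,U\Big(a,1,\frac{br^2}2\Big),\qquad a=\frac12-\frac E{2b}=-q-\theta,
\]
and $U$ is Tricomi's confluent hypergeometric function (see for instance \cite{HS}). The function $g$ solves
\begin{equation}\label{ode}
g''+r^{-1}g'+k^2g=\tfrac14b^2r^2g .
\end{equation}
Let $\gamma_0$ be Euler's constant. The expansion of $U$ at zero gives
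\[
g(r)=-\frac1{4\pi}\Big(\ln\frac{br^2}2+\frac{\Gamma'}{\Gamma}(a)+2\gamma_0\Big)+o(1),\qquad r\to0 .
\]
By the reflection formula and Stirling's formula,
\[
\frac{\Gamma'}\Gamma(a)=\frac{\Gamma'}\Gamma(1-a)+\pi c=\ln\frac{k^2}{2b}+\pi c+O(k^{-2}).
\]
Since $Y_0(t)=\frac2\pi\big(\ln\frac t2+\gamma_0\big)+o(1)$ at zero, $g(r)-g_0(kr)$ has a limit $\epsilon_k=O(k^{-2})$ as $r\to0$. Variation of constants in \eqref{ode} now gives
\[
g(r)=g_0(kr)+\epsilon_kJ_0(kr)+(\mathcal Vg)(r),
\]
where
\[
(\mathcal Vg)(r)=\frac{\pi b^2}8\int_0^r\big(Y_0(kr)J_0(kt)-J_0(kr)Y_0(kt)\big)\,t^3g(t)\,dt .
\]

For all $t>0$ we have $|J_0(t)|+|Y_0(t)|\le Ct^{-1/2}$ and $|J_0'(t)|+|Y_0'(t)|\le C(t^{-1/2}+t^{-1})$. Put $M=\sup_{0<r\le R}(kr)^{1/2}|g(r)|$, which is finite. On $(0,R]$,
\[
|\mathcal Vg(r)|\le CMk^{-1}r^3(kr)^{-1/2},\qquad|(\mathcal Vg)'(r)|\le CMk^{-1/2}.
\]
The first bound gives $M\le C+CM/k$, so $M=O(1)$. Both bounds then give the required estimate for $g_1=\epsilon_kJ_0(k\,\cdot)+\mathcal Vg$.

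\textbf{(ii)} The kernel of $P_q$ is $\frac b{2\pi}e^{i\phi(x,y)}\tilde g(|x-y|)$, where $\tilde g(r)=e^{-br^2/4}L_q(br^2/2)$ and $L_q$ is the Laguerre polynomial. The function $\tilde g$ is the regular solution of \eqref{ode} with $k^2=\Lambda_q$ and $\tilde g(0)=1$. Thus $\tilde g=J_0(k\,\cdot)+\mathcal V\tilde g$, and as above $|\tilde g(r)|\le C(kr)^{-1/2}$ on $(0,2R]$. Therefore
\[
\|\one_{\{|x|<R\}}P_q\|^2\le\|\one_{\{|x|<R\}}P_q\one_{\{|x|<R\}}\|_2=O(k^{-1/2}).
\]
This completes the proof of Lemma \ref{green}. \qed

\end{document}
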